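# Globally Optimal Time-Resolution Protocols for Quantum Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit that samples a fast signal must be driven out of an energy eigenstate and back to the readout basis within a short time $\tau$. For a drive bounded by $u_{\max}$, Lin, Ding and Ma found numerically that the most sensitive control is bang-bang at short times and contains a singular arc beyond about $0.8\,t_{\rm QSL}$, where $t_{\rm QSL}=\pi/u_{\max}$. They also proposed a smooth but suboptimal detuned pulse. We treat the problem analytically and at the level of global optima. Within the rotating wave approximation (RWA) we solve it for every $\tau$. Below $t_{\rm QSL}$ the optimum is unique up to symmetry and is a smooth chirp given by elliptic integrals. Without the RWA we determine the optimal sensitivity up to $O(1/\omega_0)$, where $\omega_0$ is the qubit frequency. For weak drive we prove that the onset of singular control lies at $(\pi/4)\,t_{\rm QSL}+O(1/\omega_0)$. For every drive strength, a constant pulse is exactly optimal at sufficiently short times, and a singular arc is unavoidable at sufficiently long times.

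## I. Introduction

Quantum sensors convert a field into a measurable change of level populations [1]. When the field varies quickly, the pulses that open and close the interferometer occupy much of the measurement. Their finite strength then limits the sensitivity available at a given time resolution.

Herb and Degen [2] analyzed this limit for two consecutive resonant pulses about orthogonal axes. They showed that this "YX protocol" is the best of its two-pulse family, and it has been realized in diamond [3]. Lin, Ding and Ma [4] allowed arbitrary bounded waveforms and applied optimal control theory (OCT). Their gradient searches show a change from bang-bang to partly singular control near $0.8\,t_{\rm QSL}$. They also introduced a smooth "detune protocol" whose performance is close to that of YX. Their optimality checks are numerical tests of necessary conditions. The same is true of related work that maximizes the quantum Fisher information under bounded control [5,6]. To our knowledge, neither the global optimum nor the critical time of this sensing problem has been derived.

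In this work we derive both, using several known ingredients. Describing a pulse by the curve that $\sigma_z$ traces in the interaction picture is the basis of the space-curve approach to robust gates [7]. The curve that turns out to be optimal is a catenary on the sphere, a classical object (see [8]). The advantage of a square wave over a sinusoid is known from time-optimal qubit control [9,10], and Ref. [10] obtains the ratio $\pi/4$ for the X-gate time. Those results concern transfer times and do not decide when a sensing protocol becomes singular.

Section II states the problem and reduces the optimality conditions. Section III presents the results and their proofs. Section IV compares the protocols, and Section V concludes. Technical estimates are in the appendices. No simulation is used.

## II. Problem statement and optimal control

### A. Overview and problem statement

As in Refs. [2,4], the sensor is described by

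$$H=\frac{\omega_0+\delta\omega}{2}\sigma_z+u(t)\sigma_x,\qquad |u(t)|\le u_{\max},\quad 0\le t\le\tau, \tag{1}$$

with $u$ measurable. It starts in $|0\rangle$, and one measures $P=|\langle0|U(\tau)|0\rangle|^2$. The sensitivity is $\eta=|\partial P/\partial\delta\omega|$ at $\delta\omega=0$. Its maximum over $u$ is $\eta_{\rm opt}$.

In the RWA, a drive $u=|w(t)|\cos[\omega_0t+\vartheta(t)]$ gives

$$H_{\rm RWA}=\frac{\delta\omega}{2}\sigma_z+\frac{|w|}{2}(\sigma_x\cos\vartheta+\sigma_y\sin\vartheta). \tag{2}$$

We write $\eta_{\rm RWA}(\Omega,\tau)$ for the maximum over all measurable $w=|w|e^{i\vartheta}$ with $|w|\le\Omega$. Both maxima are attained, because the controls form a weak-* compact set on which the propagator and its $\delta\omega$-derivative are continuous. "Optimal" always means globally optimal.

We set $v=2u$ and $V=2u_{\max}$, and identify transverse vectors with complex numbers. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

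### B. Reference: YX and detune protocols

Both reference protocols have $\Omega=u_{\max}$. In units $\Omega=1$, the YX protocol gives [2,4]

$$\eta_{\rm YX}=\begin{cases}\sin\frac\tau2\,(1-\cos\frac\tau2),&\tau\le\pi,\\[2pt] \frac12(\tau-\pi+2),&\tau\ge\pi.\end{cases} \tag{3}$$

For $\tau>\pi$ it is a Ramsey sequence with two $\pi/2$ pulses. The detune protocol has $|w|=1$ and constant $\dot\vartheta$.

### C. Optimal control

Let $R(t)$ be the Bloch rotation at $\delta\omega=0$. Its angular velocity is $\mathbf w=(v,0,\omega_0)$ for Eq. (1) and $\mathbf w=w$ for Eq. (2). Define

$$\gamma(t)=R(t)^T\mathbf e_z,\qquad \Gamma=\int_0^\tau\gamma\,dt .$$

The curve $\gamma$ is the same in the laboratory and rotating frames. Let $\Theta$ be the angle between its endpoints $\gamma_0$ and $\gamma_\tau$. Then $P=(1+\gamma_0\cdot\gamma_\tau)/2$.

A perturbation $\delta\mathbf w$ produces $\delta\gamma(t)=-\big(\int_0^tR^T\delta\mathbf w\big)\times\gamma(t)$. Taking $\delta\mathbf w=\delta\omega\,\mathbf e_z$ gives

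$$2\eta=|(\gamma_0\times\gamma_\tau)\cdot\Gamma|=Z\sin\Theta,\qquad Z=\int_0^\tau z\,dt,\quad z=\mathbf n_0\cdot\gamma . \tag{4}$$

Here $\mathbf n_0=\pm\gamma_0\times\gamma_\tau/\sin\Theta$, with the sign that makes $Z>0$. This is well defined whenever $\eta>0$, in particular at an optimum. With $\mathbf n_0$ as the pole, $\gamma$ starts and ends on the equator, and $z$ is its height.

The same variation formula shows that the triple product in Eq. (4) changes by $\int\delta\mathbf w\cdot R\,\mathbf G\,dt$, where

$$\mathbf G(t)=(\Gamma\times\gamma_0)\times\gamma_\tau+(\gamma_0\times\gamma_\tau)\times\int_t^\tau\gamma . $$

Put $\mathbf N=R\mathbf n_0=(x,y,z)$ and $\mathbf L=\pm R\mathbf G/\sin\Theta$, with the same sign as before. Then

$$\dot{\mathbf N}=\mathbf w\times\mathbf N,\qquad \dot{\mathbf L}=\mathbf w\times\mathbf L+\mathbf e_z\times\mathbf N . \tag{5}$$

The product $\mathbf L\cdot\mathbf N$ is conserved, and the Jacobi identity gives

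$$\mathbf G(0)=\gamma_0\times(\gamma_\tau\times\Gamma)=(\gamma_0\cdot\Gamma)\gamma_\tau-\Gamma\cos\Theta,\qquad |\mathbf L\cdot\mathbf N|=Z|\cot\Theta| . \tag{6}$$

In particular $L_z(0)=0$.

For Eq. (1), write $n=x+iy$ and $\ell=L_x+iL_y$. Equation (5) becomes

$$\dot n=i\omega_0n-ivz,\quad \dot z=vy,\quad \dot\ell=i\omega_0\ell-ivL_z+in,\quad \dot L_z=vL_y . \tag{7}$$

The switching function is $\Phi=L_x$. Since the set of controls is convex, an optimal control satisfies $v\Phi=V|\Phi|$ almost everywhere. A *singular arc* is an interval on which $\Phi=0$.

From $\dot\Phi=-\omega_0L_y-y$ we find that the control-Hamiltonian

$$h=\omega_0L_z+V|\Phi|+z=V|\Phi(0)|\ge0 \tag{8}$$

is constant, and that

$$\ddot\Phi+(\omega_0^2+V^2)\Phi=hv-2\omega_0x . \tag{9}$$

These equations are invariant under the time reversal $t\to\tau-t$, $(n,\ell)\to(\bar n,\bar\ell)$.

## III. Optimal protocol and smooth protocol

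### A. Overview and general behavior

The first result solves the RWA problem.

**Theorem 1.** *Take $\Omega=1$. For $\tau\ge\pi$ the YX protocol is optimal. For $0<\tau<\pi$ there is exactly one pair $h>\mu>0$ such that the solution of*

$$\ddot z=-z-\frac{\mu^2}{(h-z)^3},\qquad z(0)=0,\quad \dot z(0)=\sqrt{1-\mu^2/h^2} \tag{10}$$

*first returns to zero at time $\tau$ and satisfies*

$$\mu\tan\Theta=Z,\qquad Z=\int_0^\tau z\,dt,\quad \Theta=\int_0^\tau\frac{\mu\,dt}{(h-z)(1-z^2)} . \tag{11}$$

*For this pair $0<\Theta<\pi/2$ and $\eta_{\rm RWA}=\frac12Z\sin\Theta$. The optimal controls are exactly*

$$|w|=1,\qquad \vartheta(t)=\vartheta_0\pm\int_0^t\frac{\mu\,ds}{[h-z(s)]^2} . \tag{12}$$

We call Eq. (12) the *catenary protocol*. All its integrals are elliptic, because $dt=(h-z)\,|dz|/\sqrt{(h-z)^2(1-z^2)-\mu^2}$. Its detuning $\dot\vartheta$ is analytic and nonconstant. It therefore strictly outperforms both reference protocols at every $\tau<t_{\rm QSL}$.

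For the full Hamiltonian, define

$$\Omega_*=\frac4\pi u_{\max},\qquad T_c=\frac{\pi}{\Omega_*}=\frac\pi4\,t_{\rm QSL},\qquad \kappa=\frac{\Omega_*}{\omega_0}.$$

**Theorem 2.** *For all $u_{\max}$, $\omega_0$ and $\tau$,*

$$|\eta_{\rm opt}-\eta_{\rm RWA}(\Omega_*,\tau)|\le\frac{C}{\omega_0}\min\{1,(\Omega_*\tau)^2\}. \tag{13}$$

*For $\tau<T_c$, the control $u=u_{\max}\operatorname{sgn}\cos[\omega_0t+\vartheta(t)]$ is optimal to this accuracy, where $\vartheta$ is the catenary phase for $\Omega_*$.*

**Theorem 3.** *There are absolute constants $\kappa_0,C_0,c_0>0$ such that every optimal control of Eq. (1) has the following properties.*

*(a) Let $\kappa\le\kappa_0$ and let $\tau$ be arbitrary. On the set*

$$\min(t,\tau-t)\le T_c/2-C_0/\omega_0$$

*the control is bang-bang with finitely many switchings. On the set*

$$\min(t,\tau-t)\ge T_c/2+C_0/\omega_0$$

*one has $\Phi=0$ and $|u|\le u_{\max}/2$.*

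*(b) For any $\kappa$, if $\omega_0\tau\le\pi$ and $u_{\max}\tau\le c_0$, then $u\equiv u_{\max}$ or $u\equiv-u_{\max}$. With $W^2=\omega_0^2+V^2$,*

$$\eta_{\rm opt}=\frac{\omega_0V^2}{W^4}\Big[1-\cos W\tau-\frac{W\tau}{2}\sin W\tau\Big]. \tag{14}$$

*(c) For any fixed $u_{\max}$ and $\omega_0$, the control has a singular arc once $\tau$ is large enough. On every singular arc, $\ddot u=Au-2u^3$ for some constant $A$.*

By part (a), the optimum is purely bang-bang for $\tau\le T_c-2C_0/\omega_0$ and has a central singular arc for $\tau>T_c+2C_0/\omega_0$. The ratio $T_c/t_{\rm QSL}=0.785\ldots$ agrees with the value of about 0.8 observed in Ref. [4]. By part (c), a nonzero singular control is a Jacobi cn or dn function, or their common sech limit.

### B. Short interrogation time I: catenary protocol in RWA

We prove Theorem 1. For transverse $w$ one has $\gamma\times\dot\gamma=-R^Tw$, so $|\dot\gamma|=|w|$. Conversely, given a curve starting at $\mathbf e_z$, let $R$ have body angular velocity $-\gamma\times\dot\gamma$. Then $R\gamma\equiv\mathbf e_z$, and the resulting $w$ is transverse. Controls thus correspond one-to-one to spherical curves from $\mathbf e_z$ of speed at most one.

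The speed bound gives $|z|\le\sin\min(t,\tau-t,\pi/2)$. For $\tau\ge\pi$, Eq. (4) then gives $2\eta\le\tau-\pi+2$, which YX attains.

Now let $\tau<\pi$. Use latitude $b$ and longitude $\chi$ about $\mathbf n_0$, so that $z=\sin b$ and $|b|\le\tau/2$. The longitude cannot change by $\pi$. Indeed, reaching the opposite meridian at latitude $b$ takes time at least $\pi-|b|$, and returning to the equator takes at least $|b|$. Hence, after a reflection, $\Theta=\chi(\tau)-\chi(0)$.

*Step 1: an auxiliary problem.* Fix $\mu>0$ and maximize $Z+\mu[\chi(\tau)-\chi(0)]$ over curves with both ends on the equator. A maximizer exists by compactness. We apply Pontryagin's maximum principle [11] with controls $(\dot b,\dot\chi\cos b)$ in the unit disk. An abnormal extremal has constant $\dot b=\pm1$ and cannot return to the equator. The maximizer therefore follows the flow of the smooth Hamiltonian

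$$h=\sin b+\sqrt{p_b^2+\mu^2/\cos^2b}.$$

It has unit speed, and with $q=\mu/(h-z)>0$ Hamilton's equations give

$$\dot z^2+z^2+q^2=1,\qquad \ddot z+z=-q^3/\mu,\qquad \dot\chi=\frac{q}{1-z^2}. \tag{15}$$

*Step 2: the maximizer is a single arch.* Suppose $z<0$ between zeros $t_1$ and $t_1+a$. Multiply $\ddot z+z<0$ by $\sin[\pi(t-t_1)/a]$ and integrate by parts. This gives

$$\Big(1-\frac{\pi^2}{a^2}\Big)\int_{t_1}^{t_1+a} z\sin\frac{\pi(t-t_1)}a\,dt<0 .$$

Both factors are negative because $a<\pi$, a contradiction. So $z\ge0$, hence $\ddot z<0$, and $z>0$ on $(0,\tau)$. In particular $\dot z(0)>0$ and $h>\mu$.

*Step 3: the arch is unique.* Write $(\dot z,z)=\sqrt{1-q^2}\,(\cos\psi,\sin\psi)$. By Eq. (15), the duration of the arch is

$$\int_0^\pi\Big[1+\frac{q^3\sin\psi}{\mu\sqrt{1-q^2}}\Big]^{-1}d\psi,\qquad\text{where}\quad \frac\mu q+\sqrt{1-q^2}\,\sin\psi=h .$$

At fixed $\mu$ and $\psi$, the root $q$ decreases strictly with $h$, so the duration increases strictly. Thus $\tau$ and $\mu$ determine $h$, and the maximizer is unique up to a shift of $\chi$. By uniqueness and compactness, its values $Z_\mu$ and $\Theta_\mu$ are continuous in $\mu$.

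*Step 4: the choice of $\mu$.* As $\mu\to0$, the maximizer tends to the curve that maximizes $Z$. That curve has $b=\min(t,\tau-t)$ and constant $\chi$, so $\Theta_\mu\to0$. As $\mu\to\infty$, comparison with the equator gives $\Theta_\mu\to\tau$. Hence $\mu\sin\Theta_\mu-Z_\mu\cos\Theta_\mu$ changes sign. At any of its zeros, Eq. (11) holds and $\Theta_\mu<\pi/2$.

*Step 5: global optimality.* For such a $\mu$, every admissible curve satisfies

$$Z\sin\Theta\le[Z_\mu+\mu(\Theta_\mu-\Theta)]\sin\Theta\le Z_\mu\sin\Theta_\mu .$$

The first inequality is the optimality of the arch in Step 1. The middle expression is strictly log-concave in $\Theta$ where it is positive, and it is stationary at $\Theta_\mu$ by Eq. (11). This proves the second inequality. Equality forces $(Z,\Theta)=(Z_\mu,\Theta_\mu)$, so the curve is the arch. It also follows that $\mu=Z\cot\Theta$ is unique.

To recover the control, note that $w\cdot\mathbf N=\mp q$, depending on orientation, and $\dot z=(w\times\mathbf N)_z$. Differentiating with $w=e^{i\vartheta}$ gives $\ddot z=-z-\dot\vartheta\,w\cdot\mathbf N$. Comparison with Eq. (15) gives $\dot\vartheta=\mp q^2/\mu$, which is Eq. (12). ∎

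We will also need a bound on the total phase change. Equation (15) gives

$$\frac d{dt}\arctan\frac{\dot z}{q}=-|\dot\vartheta|-\frac{zq}{1-z^2},$$

and therefore $\int_0^\tau|\dot\vartheta|\,dt<\pi$.

### C. Short interrogation time II: full calculation

From here to the end of Section III we set $\Omega_*=1$, so that $V=\pi/2$, $\omega_0=1/\kappa$ and $T_c=\pi$. The exact angular velocity in the rotating frame is $ve^{-i\omega_0t}$.

**Theorem 2 for $\tau\le4$.** Consider two angular velocities $w_1,w_2$ bounded by $V$. Their propagators satisfy $R_2^TR_1-1=\int_0^tR_2^T[(w_1-w_2)\times R_1]$. Integration by parts gives, for $t\le4$,

$$\|R_1(t)-R_2(t)\|\le C\sup_{s\le t}\Big|\int_0^s(w_1-w_2)\Big| . \tag{16}$$

Divide time into cells of length $\pi\kappa$, half a carrier period. On each cell, the mean of $ve^{-i\omega_0t}$ has modulus at most $2V/\pi=1$. These means, with zero on the last incomplete cell, form an admissible RWA control. By Eq. (16), its curve is within $C\kappa$ of the exact curve. Applying this to any subinterval gives, for every $\tau$, the speed limit

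$$\operatorname{dist}(\gamma(s),\gamma(t))\le|t-s|+C\kappa . \tag{17}$$

Conversely, for constant $\vartheta$ the square wave $v=V\operatorname{sgn}\cos(\omega_0t+\vartheta)$ has cell mean exactly $e^{i\vartheta}$. For varying $\vartheta$, the error in the cell integral is at most $C\kappa$ times the variation of $\vartheta$ on that cell. The catenary phase has total variation below $\pi$, and YX has at most three constant pieces. So the optimal RWA curve is also reproduced to within $C\kappa$.

Finally, $2\eta=|\int\det(\gamma_0,\gamma_\tau-\gamma_0,\gamma-\gamma_0)\,dt|$, and both differences in the determinant are $O(\tau)$. An error $C\kappa$ in the curve therefore changes $\eta$ by at most $C\kappa\tau^2$. ∎

**Theorem 3(b).** Put $\varepsilon=V\tau$, $\lambda=\omega_0\tau$ and $\nu(s)=v(\tau s)/V$. At fixed $\nu$, the Dyson series shows that $P$ and its gradient in $\nu$ are entire in $(\varepsilon,\lambda)$, with bounds uniform in $\nu$. Conjugation by $\sigma_z$ and by $\sigma_x$ shows that they are even in each variable. Since $1-P=\frac{\varepsilon^2}4|\int_0^1\nu e^{i\lambda s}ds|^2+O(\varepsilon^4)$, for bounded $\lambda$ we have

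$$\frac{\partial P}{\partial\delta\omega}=\frac{\tau\varepsilon^2\lambda}{4}\big[\langle\nu,k_\lambda*\nu\rangle+O(\varepsilon^2)\big],\qquad k_\lambda(s)=\frac{s\sin\lambda s}{\lambda}, \tag{18}$$

with $k_0(s)=s^2$. The gradient of the bracket is $2k_\lambda*\nu+O(\varepsilon^2)$, uniformly in $s$.

For $0\le\lambda\le\pi$ the kernel is positive almost everywhere, so only $\nu\equiv\pm1$ maximize the modulus of the quadratic form. Take any sequence of optima with $\varepsilon\to0$. A subsequence converges weakly to $\pm1$, and its gradients converge uniformly to $\pm2k_\lambda*1$, which has no zero. Hence $\Phi$ has no zero for small $\varepsilon$, and $u$ is constant. Equation (14) follows from $P=1-(V/W)^2\sin^2(W\tau/2)$. ∎

**The bang-bang part of Theorem 3(a).** It suffices to show that the zeros of $\Phi$ do not accumulate in the stated set. Suppose this fails for every choice of $\kappa_0$ and $C_0$. Then there is a sequence of optima with accumulation points $t_0$ such that

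$$\kappa\to0,\qquad [\pi/2-\min(t_0,\tau-t_0)]/\kappa\to+\infty . \tag{19}$$

At $t_0$ we have $\Phi=\dot\Phi=0$, and so

$$L_x=0,\qquad L_y=-\kappa y,\qquad 2|x|\le\kappa Vh . \tag{20}$$

The last inequality holds because otherwise Eq. (9) would give $\ddot\Phi$ a strict sign near $t_0$, and the zero would be isolated. After passing to a subsequence, one of three cases occurs.

*Case 1: $\omega_0\tau$ is bounded.* This case is excluded in Appendix A.

*Case 2: $\omega_0\tau\to\infty$ and $\tau\to\tau_\infty<\pi$.* Equations (3) and (13) give $\eta\ge c\tau^3$. Since $Z\le C\tau^2$ and $\Theta\le V\tau$, it follows that $\sin\Theta\ge c\tau$ and $Z\ge c\tau^2$.

Equation (6) gives $|\mathbf G(0)|\le C\tau^2$. So $|\mathbf L|\le C$ by Eq. (5), and $L_z=O(\kappa)$ by Eq. (8). Evaluating $\mathbf L\cdot\mathbf N$ at $t_0$ with Eqs. (6) and (20) gives $\tau|\cos\Theta|\le C\kappa$. Hence $\Theta\to\pi/2$, which forces $\tau_\infty>0$.

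By Eqs. (13) and (17), a subsequence of the curves converges to an RWA optimum of duration $\tau_\infty<\pi$ with $\Theta=\pi/2$. This contradicts Theorem 1.

*Case 3: $\liminf\tau\ge\pi$.* This case is excluded in the next subsection.

### D. Long interrogation time

**Theorem 2 for $\tau\ge4$.** By Eq. (17),

$$|z(t)|\le\bar z(t):=\sin\min(t+C\kappa,\ \tau-t+C\kappa,\ \pi/2). \tag{21}$$

Hence $2\eta\le\tau-\pi+2+C\kappa$.

For the lower bound, first let $\kappa$ be small. A resonant square wave reaches a rotation $R_1$ with $\mathbf e_z\cdot R_1\mathbf e_z=0$ at a time $t_1=\pi/2+O(\kappa)$. Apply this pulse, wait for a time $s$, apply it again, and idle until $\tau$.

Both $R_1\mathbf e_z$ and $R_1^T\mathbf e_z$ are transverse, so $\cos\Theta=\cos(\omega_0s+\text{const})$. We can therefore make $\Theta=\pi/2$ with $0\le\tau-2t_1-s\le\pi\kappa$. During the wait, $\gamma$ is orthogonal to both endpoints, so it sits at the pole. By Eq. (17), each pulse contributes at least $1-C\kappa$ to $Z$. Hence $2\eta\ge\tau-\pi+2-C\kappa$.

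If $\kappa$ is not small, restrict the amplitude to a small fixed multiple of $\omega_0$. The bound just proved then gives $\eta_{\rm opt}\ge\tau/2-C/\omega_0$, an inequality that is trivial when $\tau=O(1/\omega_0)$. This suffices because $\eta_{\rm RWA}\le\tau/2$. ∎

The rest of Theorem 3(a) uses two lemmas, which are proved in Appendix B. Both concern a sequence of optima with $\kappa\to0$ and $\liminf\tau\ge\pi$, and both apply to all its late members. Wherever $\ell\ne0$, we now define real $\alpha$, $p$ and $q$ by

$$\ell=|\ell|e^{i\alpha},\qquad q+ip=e^{i\alpha}\bar n .$$

**Lemma 1.** *One has $\Theta\to\pi/2$, and $z-\sin\min(t,\tau-t,\pi/2)\to0$ uniformly. Moreover $|\mathbf L|\le C$, $|L_z|\le C\kappa$ and $h\le\pi/2+o(1)$.*

**Lemma 2.** *There are absolute constants $M$ and $C_1$ with the following property. If $|\ell|\ge M^2\kappa^2$, $p\ge0$ and $\max(z,p)\ge\frac12$ at a time $t_1$, then*

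$$\tau-t_1\le\max\{0.4,\ \arccos p(t_1)+C_1\kappa\}.$$

**Case 3.** Let $d=|n(t_0)|$. Equations (19) and (21), together with $z\ge-o(1)$, give $d/\kappa\to\infty$. Put $s=\sqrt{\kappa d}$ and $t_1=t_0+s$, so that $\kappa\ll s\ll d$. We claim that

$$\gamma(t_0)\cdot\gamma_\tau\ge0.9\,d .$$

This is immediate if $t_1>\tau$. Otherwise, Eqs. (7) and (20) give

$$e^{-i\omega_0s}\ell(t_1)=is\,n(t_0)+O(\kappa d),\qquad e^{-i\omega_0s}n(t_1)=n(t_0)+O(s).$$

So at $t_1$ we have $|\ell|\sim sd\gg\kappa^2$, $p=d[1+o(1)]$ and $q=o(1)$. Since $z^2+p^2=1-q^2$ and $z\ge-o(1)$, Lemma 2 applies. With Eq. (17) it yields

$$\gamma(t_0)\cdot\gamma_\tau\ge\min\{\cos0.4,\ p(t_1)\}-s-C\kappa\ge0.9\,d .$$

Time reversal gives $\gamma(t_0)\cdot\gamma_0\ge0.9\,d$ as well. However, $\gamma_0+\gamma_\tau$ lies in the equatorial plane and its length tends to $\sqrt2$, while the projection of $\gamma(t_0)$ on that plane has length $d$. Thus $1.8\,d\le[\sqrt2+o(1)]\,d$, a contradiction. ∎

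**The singular part of Theorem 3(a).** It suffices to prove the claim, with an absolute $C_0$, for the late members of any sequence of optima with $\kappa\to0$ and $\tau\ge\pi$. Let $I$ be the interval where $\min(t,\tau-t)>\pi/2+C_1\kappa$. On $I$ we have $z\to1$.

Time reversal changes the sign of $p$. So if $|\ell|\ge M^2\kappa^2$ at a point of $I$, Lemma 2 applies in one of the two time directions and contradicts the definition of $I$. Hence $|\ell|<M^2\kappa^2$ on $I$.

We may assume $|I|\ge\kappa$. Integrate the equation for $\ell e^{-i\omega_0t}$ over subintervals of length $\kappa$. Since $ne^{-i\omega_0t}$ is $V$-Lipschitz, this gives $|n|\le C\kappa$ on $I$. Consequently, on $I$,

$$|n|\le C\kappa,\qquad|\Phi|\le C\kappa^2,\qquad|\dot\Phi|\le C\kappa,\qquad h\le1.7 .$$

These are the hypotheses of Lemma 3 in Appendix C. That lemma gives $\Phi=0$ and $|u|\le u_{\max}/2$ on $I$, except within $C\kappa$ of its ends. ∎

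Theorem 3(c) is also proved in Appendix C.

## IV. Practical consideration

### A. Smoothness and kernel

The catenary protocol requires only phase modulation. Its amplitude is constant during the pulse, and its detuning is smooth and peaks at the midpoint. Within the RWA, smoothness inside the pulse therefore costs no sensitivity for $\tau<t_{\rm QSL}$.

For a time-dependent signal, the derivation of Eq. (4) gives

$$\delta P=\pm\tfrac12\sin\Theta\int_0^\tau z(t)\,\delta\omega(t)\,dt .$$

By Eq. (10), the kernel $z(t)$ is positive, symmetric and strictly concave, so it has no side lobes.

### B. Performance at high time resolution

For $\Omega\tau\to0$, magnifying $\gamma$ by $1/(\Omega\tau)$ turns Eq. (4) into a planar problem. One maximizes half the chord times the height integrated along the curve. At fixed chord the maximizer is the classical catenary. With scale $a$ and shape parameter $\beta$, it has length $2a\sinh\beta$, chord $2a\beta$ and integrated height $a^2(\sinh\beta\cosh\beta-\beta)$. Therefore

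$$\lim_{\Omega\tau\to0}\frac{\eta_{\rm RWA}}{\Omega^2\tau^3}=\max_{\beta>0}\frac{\beta(\sinh\beta\cosh\beta-\beta)}{8\sinh^3\beta}\approx0.0683,$$

attained at $\beta_*\approx1.42$. The drive phase is the tangent angle of the curve, so this limit is reached by the elementary pulse

$$\vartheta(t)=\arctan[(2t/\tau-1)\sinh\beta_*].$$

In the range $1/\omega_0\ll\tau\ll t_{\rm QSL}$ the protocols compare as follows.

| Protocol | $\eta/(u_{\max}^2\tau^3)$ | Ratio to YX |
|---|---|---|
| YX [2] | 0.0625 | 1 |
| Detune [4] | 0.0675 | 1.08 |
| Catenary, sinusoidal carrier (RWA optimum) | 0.0683 | 1.09 |
| Catenary, square carrier (full optimum) | 0.1108 | 1.77 |

In this limit the detune protocol is within about 1.2% of the best possible RWA pulse. Any substantial further gain requires harmonics of the carrier, and no waveform can exceed the last row.

For $\tau\ll1/W$ the cubic law no longer holds. Equation (14) gives $\eta_{\rm opt}\simeq u_{\max}^2\omega_0\tau^4/6$ there.

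## V. Conclusion

We have solved the time-resolution problem within the RWA, with a proof of global optimality at every $\tau$ and of uniqueness below $t_{\rm QSL}$. The same solution, taken at Rabi frequency $4u_{\max}/\pi$, gives the optimum of the full Hamiltonian up to $O(1/\omega_0)$. We have also proved the bang-bang and singular regimes observed in Ref. [4], and for weak drive located their boundary at $(\pi/4)\,t_{\rm QSL}+O(1/\omega_0)$.

Two points remain open. We have not evaluated the absolute constants, so Theorems 2 and 3(a) do not give numerical error bars at a specific ratio $u_{\max}/\omega_0$. We have also not shown that the structure changes only once inside the window of width $O(1/\omega_0)$ around $T_c$.

## Appendix A: Pulses of few carrier cycles

We exclude Case 1. If $\omega_0\tau\le\pi$, the proof of Theorem 3(b) shows that $\Phi$ has no zero. So let $\omega_0\tau\to\lambda\in[\pi,\infty)$.

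Equation (18) gives $\eta\ge c_\lambda\tau^3$. As in Case 2, it follows that $h$ is bounded. Use the time $s=\omega_0(t-t_0)$, whose range tends along a subsequence to $[-a,b]$ with $a+b=\lambda$.

We have $z\to0$, and $x(t_0)\to0$ by Eq. (20). Hence $x\to\pm\sin s$. Equation (9) with zero initial data then gives $\omega_0\Phi\to\mp f$, where

$$f(s)=\sin s-s\cos s,\qquad f'(s)=s\sin s .$$

Up to an overall sign, the limiting control is $\nu=\operatorname{sgn}f$.

Put $C_j=\int_{-a}^b\nu s^j\cos s\,ds$ and $S_j=\int_{-a}^b\nu s^j\sin s\,ds$; these symbols are local to this appendix. By Eq. (18), $\nu$ maximizes $|Q|$, where

$$Q=\iint(s-s')\sin(s-s')\,\nu(s)\nu(s')\,ds\,ds'=2(C_0S_1-S_0C_1).$$

Half the gradient of $Q$ is $C_0\,s\sin s-S_0\,s\cos s-C_1\sin s+S_1\cos s$. It must be proportional to $f$, so

$$C_0=0,\qquad S_1=0,\qquad S_0+C_1=0 .$$

The third condition reads $F(a)+F(b)=0$, where $F(b)=\int_0^b\operatorname{sgn}f\,(s\sin s)'\,ds$. Let $s_1\approx4.49,\ s_2,\dots$ be the positive zeros of $f$. Then $s_j\sin s_j=(-1)^jm_j$, with $m_j=s_j^2/\sqrt{1+s_j^2}>j\pi+1$.

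On $[0,s_1]$ we have $F(b)=b\sin b<2$. On $[s_j,s_{j+1}]$ with $j\ge1$,

$$F(b)=(-1)^jb\sin b-2\sum_{i\le j}m_i\le(j+1)\pi-j(j+1)\pi-2j\le-2 .$$

Hence $a,b<s_1$. The three conditions become

$$\sin a=\sin b,\qquad f(a)=f(b),\qquad a\sin a+b\sin b=0 .$$

They force $a=b=\pi$, and then $|Q|=2S_0^2=32$.

Now take the control equal to $+1$ for $|s|<1$ and $-1$ for $1<|s|<\pi$. It has $S_0=0$, $C_0=4\sin1$ and $S_1=4f(1)-2\pi$, so $|Q|>34$. This contradicts the maximality of $\nu$. ∎

## Appendix B: Estimates away from the singular arc

We use the units of Section III C. Let $\Delta=\dot\alpha-\omega_0$, $g_1=V|\cos\alpha|-1$ and $g_2=v\sin\alpha$. Wherever $\ell\ne0$, Eq. (7) and $v\cos\alpha=V|\cos\alpha|$ give

$$\frac{d|\ell|}{dt}=p-g_2L_z,\qquad \Delta=\frac{q-vL_z\cos\alpha}{|\ell|},$$

$$\dot p=z+q\Delta+g_1z,\qquad \dot z=-p-g_1p+g_2q,\qquad \dot q=-p\Delta-g_2z . \tag{B1}$$

Each $g_j$ equals $\kappa\,dF_j(\alpha)/dt+O(\kappa|\Delta|)$ for a bounded function $F_j$. Here $F_1$ is the periodic primitive of $g_1$, which has zero mean because $V=\pi/2$, and $F_2=-V|\cos\alpha|$.

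Let $\varphi$ be one of $p,q,z$, possibly multiplied by a sine or cosine of time. Then $|\dot\varphi|\le C(1+|\Delta|)$. On intervals of length at most 3, integration by parts gives

$$\Big|\int g_j\varphi\,dt\Big|\le C\kappa\Big(1+\int|\Delta|\,dt\Big). \tag{B2}$$

**Proof of Lemma 1.** Equations (3), (13) and (21) give

$$\tau-\pi+2-o(1)\le Z\sin\Theta\le Z\le\int\bar z\,dt=\tau-\pi+2+o(1).$$

So $\Theta\to\pi/2$. The function $\bar z-z$ is nonnegative and uniformly Lipschitz, and its integral tends to zero. It therefore tends to zero uniformly. By Eq. (8), it remains to show that $|\mathbf L|\le C$ and $|\mathbf L(0)|\le1+o(1)$.

If $\tau\le4$, Eq. (17) shows that any limit curve climbs one meridian, waits at the pole, and descends an orthogonal meridian. Thus $\gamma_0\cdot\Gamma\to1$, and Eq. (6) gives $|\mathbf L(0)|\to1$. Equation (5) then bounds $|\mathbf L|$.

If $\tau\ge4$, let $\Lambda=1+\max|\mathbf L|$, so that $|L_z|\le C\kappa\Lambda$. Suppose that along a subsequence $|\ell(t)|\ge\epsilon\Lambda$ at some $t\in[2,\tau-2]$, for a fixed $\epsilon\in(0,1)$. On $[t,t+\epsilon/4]$ we then have $|\ell|\ge\epsilon\Lambda/2$, $|\Delta|\le C/\epsilon$, $z\to1$ and $n\to0$. By Eqs. (B1) and (B2), $p$ increases there by $\epsilon/4+o(1)$. This contradicts $|p|\le|n|\to0$.

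Hence $|\mathbf L|=o(\Lambda)$ on $[2,\tau-2]$. By Eq. (5), $|\mathbf L|$ changes at rate at most $|n|$, and $\int|n|\,dt\to1$ on each of the two remaining intervals. So $\max|\mathbf L|\le1+o(\Lambda)$, which implies $\max|\mathbf L|\le1+o(1)$. ∎

**Proof of Lemma 2.** Since $q=|\ell|\Delta+O(\kappa)$, completing the square gives, for any fixed $A\ge0$,

$$q\Delta-A\kappa|\Delta|\ge-C_A\,\kappa^2/|\ell| . \tag{B3}$$

Let $t_2=\min(\tau,t_1+3)$, $T=t_2-t_1$ and $s=t-t_1$. We may assume $T\ge0.4$. The subscript 1 denotes values at $t_1$.

We first bound $|\ell|$ from below. The hypotheses, together with $|\dot z|\le V$ and $z\ge-o(1)$, imply $p_1+\int_{t_1}^tz\ge cs$. Put $J(t)=\int_{t_1}^t\kappa^2/|\ell|$. Equations (B1)–(B3) give $p\ge cs-C\kappa-CJ$. As long as $J\le\kappa$, it follows that for large $M$

$$|\ell|\ge M^2\kappa^2+\tfrac12cs^2-C\kappa s\ge\tfrac12M^2\kappa^2+\tfrac14cs^2 .$$

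This in turn gives $J\le C\kappa/M\le\kappa/2$. By continuity, both bounds hold on all of $[t_1,t_2]$.

Next, differentiate $z\cos(t_2-t)-p\sin(t_2-t)$ and use Eq. (B2). The result is

$$z(t_2)\le z_1\cos T-p_1\sin T+C\kappa+\int_{t_1}^{t_2}\big[C\kappa|\Delta|-q\Delta\sin(t_2-t)\big]dt .$$

For $s\le0.2$ we have $\sin(t_2-t)>0.1$, so the integrand is at most $C\kappa^2/|\ell|$ by Eq. (B3). For $s\ge0.2$ we have $|\ell|\ge c$, so $|\Delta|\le C$ and $q\Delta\ge-C\kappa^2$. The integral is therefore at most $C\kappa$.

Write $z_1+ip_1=\rho e^{i\psi}$. Then $\frac12\le\rho\le1$ and $\arcsin p_1\le\psi\le\pi/2+o(1)$, and we have shown that

$$\rho\cos(\psi+T)\ge z(t_2)-C\kappa\ge-o(1).$$

Since $\psi+T<3\pi/2-0.1$, this forces $\psi+T\le\pi/2+o(1)$. Hence $T<3$, so $t_2=\tau$ and $z(t_2)=0$. The same inequality now gives $\psi+T\le\pi/2+C\kappa$, which is the claim. ∎

## Appendix C: Singular control

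Here the drive strength is arbitrary. Time is $\omega_0t$, and primes denote derivatives with respect to it. Set

$$k=V/\omega_0,\quad \nu=v/V,\quad X=x/k,\quad Y=y/k,\quad \Psi=\omega_0^2\Phi/V .$$

Where $z>0$, also set $B=k^{-1}\arctan(y/z)$. Equations (7) and (9) become

$$X'=-Y,\quad Y'=X-\nu z,\quad B'=-\nu+\frac{Xz}{1-x^2},\quad \Psi''+(1+k^2)\Psi=h\nu-2X .$$

Define $E=-(\Psi Y+X\Psi'+hXB)$. Direct differentiation, using $\nu\Psi=|\Psi|$, gives the exact identity

$$E'=z|\Psi|+kx\Psi+\Big(2-\frac{hz}{1-x^2}\Big)X^2+hYB,\qquad YB\ge0 . \tag{C1}$$

We need two elementary facts. The first is that, on an interval of length $\sigma$,

$$\|g\|_\infty+\sigma\|g'\|_\infty\le C\big(\sigma^{-1}\|g\|_1+\sigma^2\|g''+mg\|_\infty\big), \tag{C2}$$

uniformly for bounded $m\sigma^2$. To see this, rescale to unit length, subtract the particular solution with zero initial data, and use equivalence of norms on the two-dimensional space of homogeneous solutions.

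The second is a convexity property. Suppose that $h>0$ and $(1+k^2)|\Psi|+2|X|\le h/2$ on $[s-\sigma,s+\sigma]$. Then $|\Psi|''\ge h/2$ wherever $\Psi\ne0$. Integrating from $s$ in a direction in which $|\Psi|$ does not decrease gives

$$\Psi(s)\ne0\ \Longrightarrow\ \int_{s-\sigma}^{s+\sigma}|\Psi|\ge h\sigma^3/12 . \tag{C3}$$

Under the same hypothesis, $|\nu|=2|X|/h\le\frac12$ on any interval where $\Psi=0$.

The next lemma must hold uniformly down to $h=0$, where the equations have the scaling of Fuller's problem [12]. Its proof is a hole-filling iteration of the kind used in elliptic regularity theory.

**Lemma 3.** *For each $\Lambda$ there is a $D$ with the following property. Suppose that $h\le1.7$ and $k\le\Lambda$. Suppose also that on an interval $I$ one has $z>0$, $|n|\le1/[10(1+k)]$ and $|X|,|Y|,|\Psi|,|\Psi'|\le\Lambda$. Then $\Psi=0$ and $|\nu|\le\frac12$ on the part of $I$ at distance at least $D$ from its ends.*

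*Proof.* Constants may depend on $\Lambda$. For $I'\subset I$ let $e(I')=\int_{I'}(|\Psi|+X^2)$. By Eq. (C1), $E'\ge\frac14(|\Psi|+X^2)$, so $e(I')$ is at most four times the change of $E$ across $I'$. In particular $e(I)\le\sigma_0^5$ for some $\sigma_0(\Lambda)$.

Suppose an interval of length $\sigma\le\sigma_0$ has $e\le\sigma^5$. Applying Eq. (C2) first to $X$ and then to $\Psi$ gives, on that interval,

$$|X|+\sigma|Y|\le C\sigma^2,\qquad |\Psi|+\sigma|\Psi'|\le C(\sigma^4+h\sigma^2),\qquad |E|\le C(\sigma^5+h\sigma^3). \tag{C4}$$

Choose a large constant $M'$, and then $r<1$ close to 1. Put $\sigma_j=r^j\sigma_0$ and $D=2\sigma_0/(1-r)$. We may assume $|I|\ge2D$. Let $I_0=I$, and obtain $I_{j+1}$ by removing a length $\sigma_j$ from each end of $I_j$.

We claim that $e(I_j)\le\sigma_j^5$ and $h\le M'\sigma_j^2$ together imply $e(I_{j+1})\le\sigma_{j+1}^5$. If not, the removed pieces have $e\le\sigma^5$, where $\sigma=(1-r^5)^{1/5}\sigma_j$. Apply Eq. (C4) to the two intervals of length $\sigma$ adjacent to $I_{j+1}$. This gives

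$$r^5\sigma_j^5<e(I_{j+1})\le C(1+M')(1-r^5)^{3/5}\sigma_j^5,$$

which is false for $r$ close to 1. The claim follows.

If $h=0$, the induction never stops. Then $X=\Psi=0$ on $\bigcap_jI_j$, and hence $\nu=0$ there.

If $h>0$, take the first $j$ with $h>M'\sigma_j^2$. By Eq. (C4), $|X|+|\Psi|\le Ch/M'$ on $I_j$, so Eq. (C3) applies when $M'$ is large. A point of $I_{j+1}$ with $\Psi\ne0$ would give $e(I_j)\ge h\sigma_j^3/12>\sigma_j^5$. Hence $\Psi=0$ and $|\nu|\le\frac12$ on $I_{j+1}$. ∎

**Proof of Theorem 3(c).** Fix $u_{\max}$ and $\omega_0$, and take any sequence of optima with $\tau\to\infty$. By Theorem 2, $\int(1-z)\,dt\le\tau-2\eta$ stays bounded. Since $z$ is Lipschitz, there are intervals of diverging length on which $z\to1$ uniformly.

On each unit subinterval of these, Eqs. (C1) and (C2) give

$$\|\Psi\|_1\le o(1)\,(\|\Psi\|_{C^1}+h),\qquad \|\Psi\|_{C^1}\le C(\|\Psi\|_1+h+1).$$

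Thus $\|\Psi\|_1=o(1+h)$ and $\|\Psi\|_{C^1}=O(1+h)$, and therefore $\|\Psi\|_\infty=o(1+h)$. If $h\le1.7$, Lemma 3 gives a singular arc. If $h>1.7$, Eq. (C3) with $\sigma=\frac12$ gives one.

Finally, return to the time $t$ and consider any singular arc. Equation (9) gives $hu=\omega_0x$. If $h=0$, then $x=y=0$ and so $u=0$. If $h>0$, then $\dot z=vy=-2x\dot x/h$, so $z+x^2/h$ equals a constant $z_*$. Substituting into $\ddot x=-\omega_0^2x+\omega_0vz$ gives

$$\ddot u=\omega_0^2\Big(\frac{2z_*}{h}-1\Big)u-2u^3 .$$

This completes the proof. ∎
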